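\documentclass[pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Prob}{\operatorname{Prob}}
\begin{document}
\title{Extent of equilibrium behavior in the Ising-doped voter model on complete and sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mixture of Ising and voter agents violates detailed balance, yet mean-field arguments show that on a complete graph its magnetization obeys the Curie--Weiss equation. We prove that this behavior needs neither a complete graph nor a positive concentration of Ising agents. On any $z$-regular graph with sufficiently good expansion, and for any placement of $n$ Ising agents, the equation holds in the stationary state with a mean square error $O(1/n+1/z^2)$, however many voters there are. Both terms are optimal. On the complete graph the magnetization also fluctuates as in an equilibrium model of $n$ spins when $n\to\infty$, critical point included, and for fixed $n$ we find its limiting distribution. On random regular graphs of large degree we calculate the spontaneous magnetization to order $1/z^2$. It agrees with that of the pure Ising model to order $1/z$, and voters lower it at the next order.
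\end{abstract}
\maketitle

\section{Introduction}

Spin systems are often used to describe how a common opinion emerges in a population~\cite{loreto}. In the Ising model an agent responds to the summed opinion of its neighbors, and the stationary state is a Gibbs distribution. In the voter model~\cite{liggett} an agent copies a single neighbor, and detailed balance fails.

Lipowski, Lipowska and Ferreira~\cite{doped} introduced a quenched mixture of the two kinds of agents. Lipowski and Lipowska~\cite{source} then found from mean-field equations that on a complete graph its magnetization equals that of the pure Ising model for every fixed concentration $p>0$ of Ising agents. Their simulations showed that the variance does depend on $p$. They asked whether some Hamiltonian describes the stationary state, and they conjectured that on sparse random graphs the magnetization depends on $p$, although weakly.

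Later studies widened the mean-field picture. On directed random graphs, where neighbors of a site can be treated as uncorrelated, a mean-field equation and simulations again give a magnetization independent of $p$~\cite{directed}. For well-mixed populations, J\k{e}drzejewski and Mendes~\cite{jm} found a general condition under which quenched and annealed mixtures obey the same rate equation. These approaches keep the concentration fixed and do not cover the correlations on undirected sparse graphs. Rigorous comparisons with the Curie--Weiss model on such graphs are known for the equilibrium case $p=1$~\cite{bresler,deb}. There is also a theory of voter models with a weak perturbation acting at every site~\cite{cdp,huo}, whereas here the perturbation is strong and confined to some sites.

In the present paper we analyse the stationary state rigorously. We show that the relevant parameter is the number $n$ of Ising agents and not their concentration. On the complete graph we determine the limiting distribution of the magnetization [Eqs.~(\ref{gauss}), (\ref{quartic}) and (\ref{ham})]. We then extend the Curie--Weiss equation to all well-expanding regular graphs and all placements of Ising agents [Eqs.~(\ref{main1}) and (\ref{main2})]. Finally, on random regular graphs we find the order at which the equivalence with the pure Ising model breaks down [Eq.~(\ref{difference})].

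\section{Model}

We consider a connected graph of $N$ sites, each with $z$ neighbors and a spin $s_i=\pm1$. A fixed set $I$ of $n\geq1$ sites holds Ising agents, and $I_i\in\{0,1\}$ is its indicator. Until Sec.~\ref{random} this set is arbitrary and $p=n/N$. Let $P$ be the adjacency matrix divided by $z$, so that $h_i=(Ps)_i$ is the mean spin of the neighbors of $i$. For temperature $T$ we put $\beta=z/T\in(0,\infty)$. Each agent is updated at rate 1 as follows.
\begin{itemize}
\item An Ising agent takes the value $\pm1$ with probability $(1\pm\tanh\beta h_i)/2$.
\item A voter copies a uniformly chosen neighbor.
\end{itemize}
This is the dynamics of Ref.~\cite{source} in continuous time, and it has the same stationary state. The all-plus configuration can be reached from any other, so that state is unique and symmetric under spin reversal. We denote its averages by $\langle\cdot\rangle$.

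Spin $i$ flips at rate $(1-s_iF_i)/2$, where
\begin{equation}
F_i=h_i+I_i\,g(h_i),\qquad g(x)=\tanh\beta x-x .
\label{F}
\end{equation}
We have $|g|\leq1$ on $[-1,1]$, and $g=0$ is the Curie--Weiss equation. Let $m_*$ be its largest root and put
\begin{equation}
v=1-m_*^2,\qquad a=\beta v,\qquad\text{so that}\qquad g'(m_*)=a-1,\qquad g''(m_*)=-2\beta a m_* .
\label{av}
\end{equation}
For $\beta\neq1$ one has $a<1$. Below, $C$ and $c$ are positive constants that may change from line to line. Like the constants in $O(\cdot)$, they depend only on $\beta$ unless stated otherwise.

Let $m=N^{-1}\sum_is_i$, and let $\Pi$ be the matrix with all entries $1/N$. We put
\begin{equation}
Q=P-\Pi,\qquad \lambda=\|Q\|,\qquad \xi_i=h_i-m=(Qs)_i ,
\end{equation}
where $\|\cdot\|$ is the Euclidean or the corresponding operator norm. Thus $\lambda$ is the largest modulus of a nontrivial eigenvalue of $P$, and a small $\lambda$ means good expansion.

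Since $\sum_i(h_i-s_i)=0$, the drift of $m$ is exactly $p\bar g$, where $\bar g=n^{-1}\sum_{i\in I}g(h_i)$. Let $\psi$ be a smooth function. The average of its antiderivative, evaluated at $m$, is constant in the stationary state. Expanding in the jump $-2s_i/N$ and dividing by $p$, we obtain
\begin{equation}
\Big\langle \psi(m)\,\bar g+\frac Dn\,\psi'(m)+\rho\Big\rangle=0,\qquad |\rho|\leq\frac{4}{3nN}\sup_{|x-m|\leq2/N}|\psi''(x)| ,
\label{master}
\end{equation}
with $D=1-N^{-1}\sum_is_iF_i\in[0,2]$. Because $N^{-1}\sum_i|\xi_i|\leq\lambda$,
\begin{equation}
|D-(1-m^2)|\leq p\,|g(m)|+C\lambda .
\label{D}
\end{equation}
The use of identities like Eq.~(\ref{master}) is borrowed from Stein's method for the equilibrium model~\cite{chatterjee,shao}. The identity itself does not require detailed balance.

\subsection{Complete graph}

Here $z=N-1$, $\lambda=1/(N-1)$ and $\xi_i=(m-s_i)/(N-1)$. Hence $\bar g=g(m)+O(1/N)$, and Eqs.~(\ref{master}) and (\ref{D}) give
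\begin{equation}
\Big|\Big\langle g\psi+\frac{1-m^2}{n}\psi'\Big\rangle\Big|
\leq\frac CN\Big(\langle|\psi|+|g\psi'|\rangle+\frac{\sup|\psi'|+\sup|\psi''|}{n}\Big),
\label{cg}
\end{equation}
where functions under the average are evaluated at $m$.

First let $n\to\infty$, with any $N\geq n$ and $\beta\neq1$. The choice $\psi=g$ gives $\langle g^2\rangle\leq C/n$, and then $\psi=g^3$ gives $\langle g^4\rangle\leq C/n^2$. Put $X=\sqrt n\,m$ for $\beta<1$ and $X=\sqrt n\,(|m|-m_*)$ for $\beta>1$. We have $|X|\leq C\sqrt n\,|g(m)|$, except when $\beta>1$ and $|m|<m_*/2$. That event has probability at most $Ce^{-cn}$ by Eq.~(\ref{local}), which is derived independently below. Thus $\langle X^4\rangle\leq C$.

Now take $\psi=f(X)$, multiplied by $\operatorname{sgn}m$ if $\beta>1$, with $f$ smooth and compactly supported. After multiplication by $\sqrt n$, the right-hand side of Eq.~(\ref{cg}) is of order $\sqrt n/N\to0$. Every subsequential limit $\mu$ of the law of $X$ therefore satisfies $\int[vf'(x)-(1-a)xf(x)]\,d\mu=0$. This is the weak form of $v\mu'=-(1-a)x\mu$, so
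\begin{equation}
X\ \text{converges in law to a centered Gaussian of variance}\ \frac{1-m_*^2}{1-\beta(1-m_*^2)} .
\label{gauss}
\end{equation}

For $\beta=1$ we have $-xg(x)\geq cx^4$, and $\psi(x)=x$ gives $\langle m^4\rangle\leq C/n$. Take $\psi=f(n^{1/4}m)$ and multiply Eq.~(\ref{cg}) by $n^{3/4}$. The limit is $\int[f'(x)-x^3f(x)/3]\,d\mu=0$, so
\begin{equation}
n^{1/4}m\ \text{converges in law to the density proportional to}\ e^{-x^4/12}.
\label{quartic}
\end{equation}

Equations (\ref{gauss}) and (\ref{quartic}) are the limit laws of the equilibrium Curie--Weiss model with $n$ spins~\cite{ellis}. \emph{The magnetization of the whole population thus fluctuates as that of the Ising agents would if all voters were removed.} The bounds on fourth moments imply that variances converge too. With $\chi=N\langle m^2\rangle$ for $\beta\leq1$ and $\chi=N\operatorname{Var}|m|$ for $\beta>1$,
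\begin{equation}
\chi\sim\frac1p\,\frac{1-m_*^2}{1-\beta(1-m_*^2)}\quad(\beta\neq1),\qquad
\chi\sim\frac{\Gamma(3/4)}{\Gamma(1/4)}\sqrt{\frac{12N}{p}}\quad(\beta=1).
\end{equation}
This determines the dependence on $p$ noticed in Ref.~\cite{source}.

Next let $N\to\infty$ with $n$ fixed. By Eq.~(\ref{cg}), any subsequential limit $\mu$ of the law of $m$ satisfies $\int[ng\psi+(1-x^2)\psi']\,d\mu=0$ for all smooth $\psi$. On $(-1,1)$ this means $[(1-x^2)\mu]'=ng\mu$, so there $\mu$ has a density proportional to $e^{-H_n}$, with
\begin{equation}
H_n(x)=\ln(1-x^2)-n\int_0^x\frac{\tanh\beta u-u}{1-u^2}\,du .
\label{ham}
\end{equation}
Near $\pm1$ the function $(1-x^2)e^{-H_n}$ vanishes as $(1-|x|)^{n(1-\tanh\beta)/2}$. Hence the density is integrable and, by integration by parts, satisfies the identity by itself. Atoms $\mu_\pm$ at $\pm1$ would then obey $g(1)[\mu_+\psi(1)-\mu_-\psi(-1)]=0$ for all $\psi$, so they vanish. \emph{For fixed $n$ the law of $m$ converges to the Boltzmann distribution with the effective Hamiltonian (\ref{ham}).} This law has a density, so the condition $n\to\infty$ is necessary as well as sufficient for $m$ to satisfy the Curie--Weiss equation.

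\subsection{Regular graph}

On a general regular graph the fields $h_i$ differ from $m$. We have to control this difference on the set $I$, which may be a vanishing and unfavorably placed part of the graph. We assume $\lambda\leq1/2$, and we will lower this bound finitely many times.

\subsubsection{Equation for the magnetization}

The drift of the vector $s$ is $(P-1)s+b$, where $b_i=I_ig(h_i)$. Let $R_t=Qe^{-t(1-P)}$. This symmetric matrix is a difference of two stochastic matrices, and
\begin{equation}
\|R_tu\|\leq e^{-t/2}\|Qu\|\leq\lambda e^{-t/2}\|u\|,\qquad \max_i|(R_tu)_i|\leq2\max_i|u_i| .
\label{R}
\end{equation}
For the stationary process, variation of constants gives
\begin{equation}
\xi(0)=\int_0^\infty R_t\,b(-t)\,dt+\zeta,\qquad \zeta=\int_{-\infty}^0R_{-t}\,d\mathcal M(t),
\label{duhamel}
\end{equation}
where $\mathcal M$ is the martingale part of $s$.

Spins jump one at a time, by 2 and at rates at most 1. The martingale defining $u\cdot\zeta$ thus has predictable quadratic variation at most $4\int_0^\infty\|R_tu\|^2dt\leq4\|Qu\|^2$. If $\|Qu\|\leq1$ or $\max_i|u_i|\leq1$, its jumps are at most 4. Since $e^x-1-x\leq4x^2$ for $|x|\leq4$, the usual exponential supermartingale gives in both cases
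\begin{equation}
\langle e^{u\cdot\zeta}\rangle\leq e^{16\|Qu\|^2}.
\label{noise}
\end{equation}
Applying this to $\pm u/\|Qu\|$, we get $\langle|u\cdot\zeta|^q\rangle^{1/q}\leq C\|Qu\|$ for all $u$ and $q=2,4,6$. In particular $\langle|\zeta_i|^q\rangle^{1/q}\leq Cz^{-1/2}$, because the columns of $Q$ have norm at most $z^{-1/2}$.

We now derive a closed set of inequalities for
\begin{equation}
G=\langle g(m)^2\rangle^{1/2},\qquad
S_q=\Big(\frac1n\sum_{i\in I}\langle|\xi_i|^q\rangle\Big)^{1/q},\qquad
K=\sup_{\|u\|\leq1}\Big\langle\frac{(u\cdot\xi)^2}{n}\Big\rangle^{1/2}.
\end{equation}
By Eq.~(\ref{R}) and Riesz--Thorin interpolation, the norm of $R_t$ on $\ell^q$ is at most $2\lambda^{2/q}e^{-t/q}$. The vector $b$ vanishes outside $I$, which is why $N$ will not appear, and $|b_i|\leq|g(m)|+C|\xi_i|$. Minkowski's inequality applied to Eq.~(\ref{duhamel}) gives
\[
S_q\leq C\lambda^{2/q}\big(\langle|g(m)|^q\rangle^{1/q}+S_q\big)+Cz^{-1/2}.
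\]
For small $\lambda$ the term $S_q$ on the right can be absorbed. Using $|g|\leq1$, we obtain
\begin{equation}
S_q^q\leq C(\lambda^2G^2+z^{-q/2}),\qquad q=4,6 .
\label{Sq}
\end{equation}

For $i\in I$ we have $b_i=g(m)+g'(m)\xi_i+O(\xi_i^2)$. Hence $\langle(u\cdot b)^2\rangle^{1/2}\leq\sqrt n\,(G+CK+CS_4^2)\|u\|$, and Eq.~(\ref{duhamel}) gives
\[
K\leq2\lambda(G+CK+CS_4^2)+C\lambda n^{-1/2}.
\]
For small $\lambda$ it follows that $K\leq C\lambda(G+z^{-1}+n^{-1/2})$. Averaging the same expansion of $b_i$ over $I$, we find
\[
\langle(\bar g-g(m))^2\rangle^{1/2}\leq C(K+S_4^2)\leq C(\lambda G+z^{-1}+n^{-1/2}).
\]
On the other hand, Eq.~(\ref{master}) with $\psi=g$ shows that $|\langle g(m)\bar g\rangle|\leq C/n$. By the Cauchy--Schwarz inequality, $G^2\leq C/n+CG(\lambda G+z^{-1}+n^{-1/2})$. We conclude that \emph{for every $\beta$ there are $\lambda_0>0$ and $C$ such that on every regular graph with $\lambda\leq\lambda_0$, and for every nonempty set $I$,}
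\begin{equation}
\big\langle(m-\tanh\beta m)^2\big\rangle\leq C\Big(\frac1n+\frac1{z^2}\Big).
\label{main1}
\end{equation}

\subsubsection{Low temperature}

For $\beta>1$, Eq.~(\ref{main1}) still allows the root $m=0$. To exclude it we need an exponential estimate. If $u$ is supported on $I$ and $|u_i|\leq1$, Eqs.~(\ref{R})--(\ref{noise}) give $\langle e^{u\cdot\xi}\rangle\leq e^{2\lambda n+16\lambda^2n}\leq e^{10\lambda n}$. The choices $u_i=I_i$ and $u_i=-I_i$ control $\sum_{i\in I}\xi_i$. Averaging instead over independent signs $u_i$, and using $\ln\cosh x\geq x^2/4$ for $|x|\leq2$, gives $\langle\exp(\frac14\sum_{i\in I}\xi_i^2)\rangle\leq e^{10\lambda n}$. The expansion of $b_i$ and Markov's inequality then yield a constant $c_1(\beta)>0$ such that for all $\varepsilon>0$
\begin{equation}
\Prob(|\bar g-g(m)|>\varepsilon)\leq3e^{-n(c_1\varepsilon-10\lambda)} .
\label{bad}
\end{equation}

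Let $d(x)=\big||x|-m_*\big|$ and fix $0<\delta\leq m_*/2$. Constants may now depend on $\delta$. Choose $0<r\leq\min(m_*/4,c_1/16)$ such that $D\geq1/2$ for $|m|\leq r$, which Eq.~(\ref{D}) permits for small $\lambda$. Fix an even function $w\leq2r$ on $[-1,1]$, smooth away from 0, with
\[
w=|x|\ \text{ for }|x|\leq r,\qquad w\geq r\ \text{ for }|x|\geq r,\ d(x)\geq\delta,\qquad w\leq-r\ \text{ for }d(x)\leq\delta/2 .
\]
Fix also a smooth even function $\kappa$, with $|\kappa|\leq1$, equal to $\operatorname{sgn}(m_*-|x|)$ for $d(x)\geq\delta/2$. For a small $\theta>0$ we use in Eq.~(\ref{master}) the smooth function
\[
\psi(x)=\kappa(x)\sinh(n\theta x)\,e^{n\theta(w(x)-|x|)} .
\]
Suppose that $n\theta r\geq1$ and write $W=e^{n\theta w}$. Then $|\psi^{(k)}|\leq C(n\theta)^kW$ for $k\leq2$, with $C$ independent of $\theta$. Since $n\leq N$, the function $W$ changes by a bounded factor over a distance $2/N$, so $|\rho|\leq C\theta^2W$.

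Let $Y$ be the quantity averaged in Eq.~(\ref{master}). If $\theta$ is small enough and $|\bar g-g(m)|\leq\theta/4$, there are three cases.
\begin{itemize}
\item For $|m|\leq r$ we have $\psi g\geq0$, so $Y\geq\frac\theta4\cosh(n\theta m)-C\theta^2W\geq\theta/16$.
\item For $|m|>r$ and $d(m)\geq\delta/2$ we have $\psi g\geq cW$, so $Y\geq(c-C\theta)W\geq\theta W/16$. Here $W\geq1$ if $d(m)\geq\delta$.
\item For $d(m)<\delta/2$ we have $|Y|\leq Ce^{-n\theta r}$.
\end{itemize}
On the remaining event $|Y|\leq Ce^{2n\theta r}$. By Eq.~(\ref{bad}) its probability is at most $3e^{-3n\theta r}$ once $\lambda\leq\theta r/10$. Thus $\langle Y\rangle=0$ implies
\begin{equation}
\Prob\big(\big||m|-m_*\big|\geq\delta\big)\leq Ce^{-cn}\qquad\text{for }\lambda\leq\lambda_0(\beta,\delta).
\label{local}
\end{equation}
The case $n\theta r<1$ is covered by enlarging $C$.

For $|m|\geq m_*/2$ we have $d(m)\leq C|g(m)|$. Combining Eqs.~(\ref{main1}) and (\ref{local}), we obtain that \emph{for $\beta>1$, $\lambda\leq\lambda_0(\beta)$ and every nonempty set $I$,}
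\begin{equation}
\big\langle(|m|-m_*)^2\big\rangle\leq C\Big(\frac1n+\frac1{z^2}\Big).
\label{main2}
\end{equation}
In particular, on such graphs a sufficiently large fixed degree and a sufficiently large fixed number of Ising agents keep $|m|$ close to $m_*$, for any number of voters.

\subsubsection{High temperature}

Each $F_i$ is an increasing function of the other spins, so the dynamics is attractive. We use three standard properties of attractive spin systems~\cite{liggett,harris}, valid also on infinite graphs of bounded degree. Two ordered configurations can be evolved so that they stay ordered. The process started from all pluses converges to a stationary state, the plus state. In that state increasing functions have nonnegative covariances. On our finite graphs the plus state is the unique stationary state.

As observed by Newman~\cite{newman}, the last property has the following consequence. If $Z$ is a sum of spins with nonnegative coefficients and $\alpha_1\leq f'\leq\alpha_2$, then $f(Z)-\alpha_1Z$ and $\alpha_2Z-f(Z)$ are increasing, so
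\begin{equation}
\alpha_1\Cov(Z,s_k)\leq\Cov(f(Z),s_k)\leq\alpha_2\Cov(Z,s_k).
\label{newman}
\end{equation}
Let $\Lambda_{jk}=\Cov(s_j,s_k)\in[0,1]$. Stationarity of the averages of $s_j$ and $s_js_k$ gives
\begin{equation}
2\Lambda_{jk}=\Cov(F_j,s_k)+\Cov(F_k,s_j),\qquad j\neq k .
\label{cov}
\end{equation}
For $0<\alpha<1$ let $A_\alpha$ be the diagonal matrix with entries $\alpha$ on $I$ and 1 elsewhere. For a matrix $X$ put $\mathcal T_\alpha X=(A_\alpha PX+XPA_\alpha)/2$.

If $\beta<1$, Eqs.~(\ref{newman}) and (\ref{cov}) give $\Lambda\leq\mathrm{Id}+\mathcal T_\beta\Lambda$ entrywise. As quadratic forms, $P\leq\lambda\,\mathrm{Id}+(1-\lambda)\Pi$. The symmetric matrix $A_\beta^{1/2}PA_\beta^{1/2}$, whose entries are nonnegative, therefore has norm $\gamma\leq1-(1-\lambda)(1-\beta)p$. It follows that $\|(A_\beta P)^l\|\leq\beta^{-1/2}\gamma^l$ and $\|\mathcal T_\beta^lX\|\leq\beta^{-1}\gamma^l\|X\|$. Iterating the inequality for $\Lambda$ and summing its entries, we find
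\begin{equation}
\langle m^2\rangle\leq\frac{1}{\beta(1-\beta)(1-\lambda)\,n}\qquad(\beta<1).
\label{para}
\end{equation}
For $T>z$ the magnetization thus vanishes as $n\to\infty$, even at fixed degree.

\subsection{Random graph}
\label{random}

We now take a uniformly random $z$-regular graph, and make each agent an Ising one independently with a fixed probability $p\in(0,1]$. We fix $\beta>1$, and let first $N\to\infty$ and then $z\to\infty$. The average over this disorder is denoted by $\E$, and constants may now depend on $p$. Any dependence of constants on a small parameter $\delta$ is shown by a subscript, and $z$ is always large enough given $\delta$.

Friedman's theorem~\cite{friedman} states that for each $\varepsilon>0$ one has $z\lambda\leq2\sqrt{z-1}+\varepsilon$ with probability tending to 1. We may therefore assume that $\lambda\leq2z^{-1/2}$ and $n\geq pN/2$, and the previous subsection applies.

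If the neighbors of a site were independent, the magnetization would be a root of
\begin{equation}
B_z(x)=\sum_{k=0}^z\binom zk\Big(\frac{1+x}2\Big)^k\Big(\frac{1-x}2\Big)^{z-k}g\Big(\frac{2k-z}{z}\Big).
\end{equation}
This is the equation used for directed graphs in Ref.~\cite{directed}, and it does not contain $p$. We have $B_z=g+(1-x^2)g''/(2z)+O(z^{-2})$, and $B_z'\to g'$ uniformly, as for any Bernstein polynomials of a smooth function. So there is a unique root near $m_*$,
\begin{equation}
m_z=m_*-\frac{a^2m_*}{(1-a)z}+O(z^{-2}).
\label{mz}
\end{equation}
Our aim is the correction to $m_z$ caused by correlations.

We will also work on the infinite $z$-regular tree, with the same random types. Let $o$ be its root or, on the finite graph, a uniformly chosen site. Let $|X_i|\leq2$ be a random field. On the tree we require its joint law with the types to be invariant under automorphisms. The symmetry of $P$ gives $\E(A_\alpha PX)_o=\E[X_o\{1-(1-\alpha)(PI)_o\}]$. The fraction $(PI)_o$ of Ising neighbors is within $\delta$ of $p$ except with probability $2e^{-2\delta^2z}$. Hence
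\begin{equation}
\big|\E(A_\alpha PX)_o-[1-p(1-\alpha)]\,\E X_o\big|\leq\delta\,\E|X_o|+4e^{-2\delta^2z}.
\label{transport}
\end{equation}
For a fixed $\alpha<1$ and $X\geq0$, the choice $\delta=p(1-\alpha)/2$ gives
\begin{equation}
\E(A_\alpha PX)_o\leq(1-c)\,\E X_o+Ce^{-cz}.
\label{contract}
\end{equation}

\subsubsection{Reduction to a tree}

As is done for the equilibrium model~\cite{mms}, we compare the positive phase with the plus state on the tree. Let $s(t)$ be the stationary process on the finite graph. Put $\tilde s(t)=s(t)$ if $m(0)\geq0$, and $\tilde s(t)=-s(t)$ otherwise. By symmetry $\tilde s$ follows the same dynamics. To change sign, $m$ must visit $|m|\leq2/N$. By Eq.~(\ref{local}) this happens before a fixed time $t$ with probability at most $C(1+Nt)e^{-cn}\to0$. Otherwise $|\tilde h_i-m_*|\leq|\xi_i|+d(m)$. Equations (\ref{Sq}) and (\ref{main1}) give $S_6^6\leq C(z^{-3}+n^{-1})$, so Markov's inequality and Eq.~(\ref{local}) yield
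\begin{equation}
\limsup_{N\to\infty}\E\big[I_o\Prob(|\tilde h_o(t)-m_*|>\delta)\big]\leq C_\delta z^{-3}.
\label{tail0}
\end{equation}

Couple $\tilde s$ with a process $s^+\geq\tilde s$ started from all pluses, and let $\Delta_i(t)\geq0$ be the mean of $s_i^+-\tilde s_i$. For a small fixed $\delta_0$, the slope of $\tanh\beta x$ on $x\geq m_*-\delta_0$ is at most some $\alpha<1$. Therefore
\[
\dot\Delta_i\leq-\Delta_i+(A_\alpha P\Delta)_i+2I_i\Prob(\tilde h_i<m_*-\delta_0).
\]
Equations (\ref{contract}) and (\ref{tail0}) now give $\limsup_N\E\Delta_o(t)\leq2e^{-ct}+Cz^{-3}$.

At fixed $t$, a spin depends on distant sites with a probability that tends to zero with the distance, uniformly in $N$. The random graph is locally a tree. Thus, as $N\to\infty$ and then $t\to\infty$, the law of $s^+(t)$ and of the types around $o$ converges to that in the plus state on the tree. From now on $\langle\cdot\rangle$, $\Prob$ and $\Lambda$ refer to this state, for given types. Put
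\[
x_i=\langle s_i\rangle,\qquad \tau_i=I_i\Prob(|h_i-m_*|>\delta).
\]
In the coupling, $h_i^+-\tilde h_i$ exceeds $\delta/2$ with probability at most $2(P\Delta)_i/\delta$. The bound on $\Delta$ and Eq.~(\ref{tail0}) therefore imply
\begin{equation}
\limsup_{N\to\infty}|M_N(p)-\E x_o|\leq Cz^{-3},\qquad \E\tau_o\leq C_\delta z^{-3},
\label{tree}
\end{equation}
where $M_N(p)$ is the stationary and disorder average of $|m|$ on the finite graph.

\subsubsection{Decay of correlations}

Let $a_i=a$ for $i\in I$ and $a_i=1$ otherwise. Continue $g$ linearly outside $[m_*-\delta,m_*+\delta]$. The new function has slope $a-1+O(\delta)$ everywhere, and the replacement changes $\Cov(F_j,s_k)$ by $O(\tau_j)$. For $j\neq k$, Eqs.~(\ref{newman}) and (\ref{cov}) thus give
\begin{equation}
2\Lambda_{jk}=[a_j+O(\delta)I_j](P\Lambda)_{jk}+[a_k+O(\delta)I_k](\Lambda P)_{jk}+O(\tau_j+\tau_k).
\label{lin}
\end{equation}
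Take $\delta=\delta_0$, reduced if necessary so that $a+O(\delta_0)\leq\alpha<1$. Then for all $j,k$
\[
\Lambda_{jk}\leq(\mathcal T_\alpha\Lambda)_{jk}+\mathrm{Id}_{jk}+C(\tau_j+\tau_k).
\]
Let $L=(\mathrm{Id}+A_\alpha P)/2$ and let $\mathbf 1$ be the vector of ones. Entrywise, $\mathcal T_\alpha^l\mathrm{Id}\leq P^l$ and $\mathcal T_\alpha(X\mathbf 1^{\mathsf T})\leq(LX)\mathbf 1^{\mathsf T}$ for vectors $X\geq0$. Iterating $z$ times, we get
\[
\Lambda_{jk}\leq\sum_{l\geq0}(P^l)_{jk}+U_j+U_k,\qquad U=C\sum_{l<z}L^l\tau+L^z\mathbf 1 .
\]
By Eqs.~(\ref{contract}) and (\ref{tree}), $\E U_o\leq C\,\E\tau_o+Cze^{-cz}\leq Cz^{-3}$. The sum of $(P^l)_{jk}$ is the Green function of the tree, equal to $(z-1)^{1-\ell}/(z-2)$ at distance $\ell$. Consequently
\begin{equation}
\E\Lambda_{jk}\leq Cz^{-\ell}\qquad\text{for sites at distance }\ell\leq3 .
\label{decay}
\end{equation}

\subsubsection{Magnetization}

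Stationarity gives $x_i=(Px)_i+I_i\langle g(h_i)\rangle$. Let $i\in I$, and let $\hat g$ be the twice continuously differentiable quadratic continuation of $g$ outside $[m_*-\delta,m_*+\delta]$. Then $\hat g''=g''(m_*)+O(\delta)$ everywhere, and $\langle g(h_i)\rangle=\langle\hat g(h_i)\rangle+O(\tau_i)$.

Following Lindeberg's method, we number the neighbors of $i$ and replace $s_z,s_{z-1},\dots,s_1$ in turn by independent spins with the same means. Replacing $s_k$ reduces the average of $\hat g(h_i)$ by $\Cov(f(Z),s_k)$. Here $Z=z^{-1}\sum_{j<k}s_j$, and $f$ is half the difference of the values of $\hat g$ at $s_k=1$ and $s_k=-1$, averaged over the spins already replaced. Since $f'=[g''(m_*)+O(\delta)]/z$, Eq.~(\ref{newman}) gives
\[
\langle\hat g(h_i)\rangle=\Phi+[g''(m_*)+O(\delta)]V_i,\qquad V_i=z^{-2}\sum_{j<k}\Lambda_{jk}.
\]
The sum runs over pairs of neighbors of $i$, and $\Phi$ is the average of $\hat g(h_i)$ for independent spins with means $x_j$.

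If all these means equal $m_z$, then $\Phi=O(e^{-\delta^2z/8})$, by $B_z(m_z)=0$ and Hoeffding's inequality. Along the segment joining this point to $(x_j)$, the mean of $|h_i-m_*|$ is at most $|(Px)_i-m_*|+Cz^{-1/2}=O(\delta+\tau_i)$. On the segment, therefore, $\partial\Phi/\partial x_j=[a-1+O(\delta+\tau_i)]/z$. With $y_i=x_i-m_z$ we obtain, for all sites,
\begin{equation}
y_i=a_i(Py)_i+I_i\Big\{[g''(m_*)+O(\delta)]V_i+O(\delta)(P|y|)_i+O(\tau_i+e^{-\delta^2z/8})\Big\}.
\label{y}
\end{equation}
By Eq.~(\ref{decay}), $\E V_o\leq Cz^{-2}$. Taking absolute values in Eq.~(\ref{y}) with a small fixed $\delta$, and using Eq.~(\ref{contract}), we first find $\E|y_o|\leq Cz^{-2}$. We then average Eq.~(\ref{y}) itself for arbitrary small $\delta$ and use Eq.~(\ref{transport}). The total error is at most $C\delta z^{-2}+C_\delta z^{-3}$, and so
\begin{equation}
p(1-a)\,\E y_o=g''(m_*)\,\E[I_oV_o]+o(z^{-2}).
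\label{Ey}
\end{equation}

It remains to evaluate $V_o$. In the next two displays errors are measured by their mean absolute value, and $\delta$ is again sent to zero after $z\to\infty$. We have $\E|\Lambda_{jj}-v|=\E|x_j^2-m_*^2|\leq C/z$. For adjacent $i$ and $j$, the quantity $(P\Lambda)_{ij}$ equals $\Lambda_{jj}/z$ plus terms at distance 2. Equations (\ref{lin}) and (\ref{decay}) give
\[
\Lambda_{ij}=\frac{v(a_i+a_j)}{2z}+o(z^{-1}).
\]
For distinct neighbors $j,k$ of $i$, the quantity $(P\Lambda)_{jk}$ equals $\Lambda_{ik}/z$ plus terms at distance 3. In the same way,
\[
\Lambda_{jk}=\frac{v\,[a_j(a_i+a_k)+a_k(a_i+a_j)]}{4z^2}+o(z^{-2}).
\]
The types are independent and $\E a_j=\bar a$, where $\bar a=1-p+pa$. Hence $\E[I_oV_o]=pv\bar a(a+\bar a)/(4z^2)+o(z^{-2})$. We insert this into Eq.~(\ref{Ey}) and use $vg''(m_*)=-2a^2m_*$ together with Eq.~(\ref{tree}). \emph{For $\beta>1$ and $0<p\leq1$, every limit point $M(p)$ of $M_N(p)$ as $N\to\infty$ satisfies, as $z\to\infty$,}
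\begin{equation}
M(p)=m_z-\frac{a^2m_*\,\bar a\,(a+\bar a)}{2(1-a)\,z^2}+o(z^{-2}).
\label{expansion}
\end{equation}

The case $p=1$, with $\bar a=a$, is the equilibrium Ising model on the same graph and at the same temperature. Subtracting it, we arrive at
\begin{equation}
M(p)-M(1)=-\frac{(1-p)\,a^2m_*\,(1-p+pa+2a)}{2z^2}+o(z^{-2}).
\label{difference}
\end{equation}
The mixture thus reproduces the equilibrium magnetization together with its $1/z$ correction, while for every $p<1$ and large $z$ its magnetization is strictly smaller. For random regular graphs of large degree, this proves the weak dependence on $p$ that Ref.~\cite{source} expected on random graphs. Equations (\ref{mz}) and (\ref{expansion}) also show that the term $1/z^2$ in Eqs.~(\ref{main1}) and (\ref{main2}) cannot be reduced. The same holds for the term $1/n$, by Eq.~(\ref{gauss}).

\section{Conclusions}

The equilibrium behavior of the Ising-doped voter model extends well beyond its mean-field description. The Curie--Weiss equation holds on all well-expanding regular graphs of large degree, wherever the Ising agents are placed, provided only that their number is large. On the complete graph the equivalence also covers fluctuations, once the mixture is compared with an equilibrium system of $n$ rather than $N$ spins.

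The equivalence is nevertheless not exact on sparse undirected graphs. A voter passes on a small change of its local field in full, while an Ising agent in the ordered phase damps it by the factor $a<1$. Voters therefore strengthen the correlations between neighbors of an Ising agent. Since the response of that agent is concave near $m_*$, the magnetization decreases, by the amount given in Eq.~(\ref{difference}).

Some questions remain open. Our estimates need a degree that is large for the given $T/z$, and they do not cover the Erd\H{o}s--R\'enyi graphs of mean degree 5 simulated in Ref.~\cite{source}. We have not located the critical temperature at finite $z$. Finally, the Hamiltonian (\ref{ham}) describes the magnetization only, and not the distribution of individual configurations.

\begin{thebibliography}{99}

\bibitem{loreto} C. Castellano, S. Fortunato, and V. Loreto, Statistical physics of social dynamics, Rev. Mod. Phys. {\bf 81}, 591 (2009).

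\bibitem{liggett} T. M. Liggett, {\em Interacting Particle Systems} (Springer, New York, 1985), Secs.~II.2 and III.2 and Chap.~V.

\bibitem{doped} A. Lipowski, D. Lipowska, and A. L. Ferreira, Phase transition and power-law coarsening in an Ising-doped voter model, Phys. Rev. E {\bf 96}, 032145 (2017).

\bibitem{source} A. Lipowski and D. Lipowska, Equilibrium behavior in a nonequilibrium system: Ising-doped voter model on complete graph, arXiv:2110.08800 (2021).

\bibitem{directed} A. Lipowski, A. L. Ferreira, D. Lipowska, and A. Napiera\l{}a-Batygolska, Mean-field approximation and phase transitions in an Ising-voter model on directed regular random graphs, arXiv:2502.20563 (2025).

\bibitem{jm} A. J\k{e}drzejewski and J. F. F. Mendes, Unified framework for binary-choice dynamics: Analysis and applications, arXiv:2607.06803 (2026); see also arXiv:2507.03665 (2025).

\bibitem{bresler} G. Bresler and D. Nagaraj, Stein's method for stationary distributions of Markov chains and application to Ising models, arXiv:1712.05743 (2017).

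\bibitem{deb} N. Deb and S. Mukherjee, Fluctuations in mean-field Ising models, arXiv:2005.00710 (2020).

\bibitem{cdp} J. T. Cox, R. Durrett, and E. A. Perkins, Voter model perturbations and reaction diffusion equations, Ast\'erisque {\bf 349} (2013).

\bibitem{huo} R. Huo and R. Durrett, Latent voter model on locally tree-like random graphs, arXiv:1605.09039 (2016).

\bibitem{chatterjee} S. Chatterjee, Stein's method for concentration inequalities, Probab. Theory Relat. Fields {\bf 138}, 305 (2007).

\bibitem{shao} S. Chatterjee and Q.-M. Shao, Nonnormal approximation by Stein's method of exchangeable pairs with application to the Curie--Weiss model, Ann. Appl. Probab. {\bf 21}, 464 (2011).

\bibitem{ellis} R. S. Ellis and C. M. Newman, The statistics of Curie--Weiss models, J. Stat. Phys. {\bf 19}, 149 (1978); R. S. Ellis, C. M. Newman, and J. S. Rosen, Z. Wahrsch. Verw. Gebiete {\bf 51}, 153 (1980). Fluctuations set by the number of special agents were found earlier for voters with zealots by M. Mobilia, A. Petersen, and S. Redner, On the role of zealotry in the voter model, J. Stat. Mech. P08029 (2007).

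\bibitem{harris} T. E. Harris, A correlation inequality for Markov processes in partially ordered state spaces, Ann. Probab. {\bf 5}, 451 (1977).

\bibitem{newman} C. M. Newman, Normal fluctuations and the FKG inequalities, Commun. Math. Phys. {\bf 74}, 119 (1980).

\bibitem{friedman} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, Mem. Amer. Math. Soc. {\bf 195}, no.~910 (2008).

\bibitem{mms} A. Montanari, E. Mossel, and A. Sly, The weak limit of Ising models on locally tree-like graphs, Probab. Theory Relat. Fields {\bf 152}, 31 (2012).

\end{thebibliography}
\end{document}
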